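\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\quot}{/\hspace{-0.5ex}/}
\newcommand{\kk}{\Bbbk}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\trdeg}{\operatorname{tr.deg}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Affine $G$-varieties with equidimensional quotient]
{Affine $G$-varieties with equidimensional quotient by a maximal
unipotent subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a connected semisimple group $G$ act on an irreducible affine
variety $X$ over an algebraically closed field of any characteristic.
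We prove that the quotient morphism of $X$ by a maximal unipotent
subgroup is equidimensional if and only if every irreducible component
of every fiber of $X \to X \quot G$ is a spherical variety whose
weight cone is generated by weights with pairwise disjoint supports.
In particular, Avdeev's criterion for affine spherical homogeneous
spaces extends to quasi-affine ones, and sphericity need not be
assumed. We also find the dimension of every fiber whenever the
quotient morphism is surjective.
\end{abstract}

\maketitle

\sloppy

\section{Introduction} \label{sec_intro}

Let $\kk$ be an algebraically closed field, $G$ a connected semisimple
group over~$\kk$, and $B = TU$ a Borel subgroup with maximal torus $T$
and unipotent radical~$U$. By a \textit{$G$-variety} we mean an
irreducible affine variety $X$, not necessarily normal, with a regular
action of~$G$. The algebra $A = \kk[X]^U$ is finitely generated
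(see~\cite[\S\,9]{Gr}), so there are quotient morphisms
$$
\pi_U \colon X \to Y = X \quot U = \Spec A, \qquad
\pi_G \colon X \to X \quot G = \Spec \kk[X]^G.
$$
Put $d = \dim X - \dim Y$. As in~\cite{Avd2}, we call $\pi_U$
\textit{equidimensional} if it is surjective and all its fibers have
dimension~$d$.

The action of $T$ defines a grading $A = \bigoplus A_\lambda$ by
dominant weights. Those $\lambda$ for which $A_\lambda \ne 0$ form the
\textit{weight semigroup} $\Lambda_+(X)$, which spans the
\textit{weight cone} $\mathbb Q_+ \Lambda_+(X)$. Let $\Pi$ be the set
of simple roots. The \textit{support} of a dominant weight is
$\Supp \lambda = \{\alpha \in \Pi \mid
\langle \lambda, \alpha^\vee \rangle > 0\}$.

A $G$-variety is \textit{spherical} if it contains an open $B$-orbit.
We call $X$ \textit{excellent} (resp. \textit{almost excellent}) if it
is spherical and its weight semigroup (resp. weight cone) is generated
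by weights with pairwise disjoint supports. If $G/H$ is a quasi-affine
spherical homogeneous space, then $\kk[G/H]$ is finitely
generated~\cite{Kn1}, and for $X = \Spec \kk[G/H]$ we recover the
notions studied in~\cite{Avd1,Avd2}. For such varieties the following
is known.

\begin{theorem} \label{thm_known}
Let $\kk = \mathbb C$ and $X = \Spec \mathbb C[G/H]$, where $G/H$ is
quasi-affine and spherical.

\textup{(a) (Panyushev \cite[Theorems~5.1 and~5.5]{Pan1}; see
\cite[Corollary~1]{Avd2})} If $X$ is almost excellent, then $\pi_U$ is
equidimensional. The converse holds when $H$ contains a maximal
unipotent subgroup of~$G$.

\textup{(b) (Avdeev \cite[Theorem~2]{Avd2})} The converse also holds
when $H$ is reductive.
\end{theorem}

The results behind part~(a) were found independently by Vinberg and
Gindikin (see \cite[Remark~2]{Avd2} and~\cite{VG}). Panyushev's
sufficient condition is not confined to homogeneous spaces, and
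in~\cite{Pan2} he gave an equidimensionality criterion for all
horospherical $G$-varieties with an open orbit. The proof of part~(b)
rests on the classification of reductive spherical subgroups. Avdeev
asked in~\cite{Avd2} how far (b) extends to arbitrary quasi-affine
spherical spaces.

Our main theorem settles the problem for all $G$-varieties in all
characteristics. Its proof uses no classification.

\begin{theorem} \label{thm_main}
Let $X$ be a $G$-variety. The morphism $\pi_U$ is equidimensional if
and only if every irreducible component of every fiber of $\pi_G$ is
almost excellent.
\end{theorem}

\begin{corollary} \label{cor_main}
Suppose that $\kk[X]^G = \kk$; for instance, let $X = \Spec \kk[G/H]$,
where $G/H$ is any quasi-affine homogeneous space with finitely
generated algebra $\kk[G/H]$. Then:

\textup{(a)} $\pi_U$ is equidimensional if and only if $X$ is almost
excellent;

\textup{(b)} $\pi_U$ is equidimensional and $Y$ is an affine space if
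and only if $X$ is excellent.
\end{corollary}

This answers Avdeev's question. It also shows that sphericity, which
is a hypothesis in Theorem~\ref{thm_known}, follows from
equidimensionality.

We derive Theorem~\ref{thm_main} from a quantitative result. For
$I \subset \Pi$ consider the algebra endomorphism of $A$ that is the
identity on $A_\lambda$ if $I \cap \Supp \lambda = \varnothing$ and is
zero on $A_\lambda$ otherwise. It defines a morphism
$e_I \colon Y \to Y$, whose image we denote by~$Y_I$. For $y \in Y$
put
$$
\delta(y) = \max \{\dim e_I^{-1}(y) - |I| \mid
I \subset \Pi,\ y \in Y_I\}.
$$
This number depends only on the $T$-variety $Y$ and the point~$y$. It
is nonnegative because $e_\varnothing$ is the identity.

\begin{theorem} \label{thm_fibers}
Let $X$ be a $G$-variety. Then
$$
\dim \pi_U^{-1}(y) \le d + \delta(y) \quad \text{for all }
y \in \pi_U(X).
$$
If $\pi_U$ is surjective, then equality holds for every $y \in Y$.
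\end{theorem}

A criterion for surjectivity is given in
Proposition~\ref{prop_surj}. Surjectivity is often left out of the
definition of an equidimensional morphism, and we solve the problem
for that definition as well.

\begin{theorem} \label{thm_weak}
Let $X$ be a $G$-variety. All nonempty fibers of $\pi_U$ have the same
dimension if and only if $G$ is an almost direct product of connected
normal subgroups $G_1$, $G_2$, possibly trivial, such that

\textup{(1)} $G_1$ acts on $X \quot G_2$ with finite stabilizers;

\textup{(2)} $X$, regarded as a $G_2$-variety, satisfies the
equivalent conditions of Theorem~\textup{\ref{thm_main}}.

If $X$ is spherical, then $G_1$ is necessarily trivial.
\end{theorem}

\begin{remark}
A connected reductive group has the same maximal unipotent subgroups
as its derived subgroup. Since
Theorems~\ref{thm_main}--\ref{thm_weak} impose no condition on the
action, they cover reductive groups by restriction to the derived
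subgroup.
\end{remark}

Here is the plan of the paper. In~\S\,\ref{sec_reform} we restate
Theorem~\ref{thm_main} as a condition on one simple root at a time
(Theorem~\ref{thm_reform}). Two preparatory lemmas are proved
in~\S\,\ref{sec_lemmas}. In~\S\,\ref{sec_image} we study the image of
$\pi_U$ by applying the Hilbert--Mumford criterion to the subgroups
$\SL_2$ attached to the simple roots; the use of this criterion for
$U$-invariants goes back to Brion~\cite{Br}.
Theorem~\ref{thm_fibers} is proved in~\S\,\ref{sec_fibers}, and the
proof of Theorem~\ref{thm_reform} is completed
in~\S\S\,\ref{sec_reduction}--\ref{sec_noinv}.
Theorem~\ref{thm_weak} is proved in~\S\,\ref{sec_weak}.

\section{Conventions and notation} \label{sec_notation}

Fibers and stabilizers carry their reduced structure. The dimension of
a reducible variety is the largest dimension of its components.
Passing to a covering group changes none of our statements, so we
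assume $G$ to be simply connected. Groups act on functions by
$(gf)(x) = f(g^{-1}x)$. From now on we write $\pi$ for~$\pi_U$.

Notation:

$G_\alpha \simeq \SL_2$ is the subgroup generated by the root
subgroups $U_{\pm\alpha}$, $\alpha \in \Pi$;

$P_J$ is the parabolic subgroup generated by $B$ and the $G_\alpha$
with $\alpha \in J$;

$\tau_I$ is the one-parameter subgroup
$s \mapsto \prod_{\alpha \in I} \alpha^\vee(s)$ of $T$;

$e_\alpha$, $Y_\alpha$, $P_\alpha$ stand for $e_{\{\alpha\}}$,
$Y_{\{\alpha\}}$, $P_{\{\alpha\}}$;

$G_x^0$ is the identity component of the stabilizer $G_x$ of a
point~$x$;

$Z_f$ is the subset of a variety $Z$ where a function $f$ does not
vanish.

We shall use the following standard facts, valid in every
characteristic. In the first three, $K$ is a connected reductive group
acting on an affine variety~$Z$. A \textit{$K$-algebra} is a
commutative $\kk$-algebra on which $K$ acts rationally by
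automorphisms.

(F1) The morphism $Z \to Z \quot K$ is surjective and takes disjoint
closed $K$-stable subsets to disjoint closed subsets. If $R \to R'$ is
a surjective homomorphism of $K$-algebras, then every element of
$(R')^K$ has a positive power in the image of~$R^K$.
See~\cite[Appendix to Ch.~1]{MFK}.

(F2) A point $z \in Z$ is called \textit{stable} if its orbit is
closed and its stabilizer is finite. The fiber of $Z \to Z \quot K$
through a stable point is a single orbit. If $z$ is not stable, then
$\lim_{s \to 0} \tau(s)z$ exists for some nontrivial one-parameter
subgroup $\tau$ of~$K$. See~\cite[Chs.~1 and~2]{MFK}.

(F3) Let $U_K$ be a maximal unipotent subgroup of~$K$. The algebra
$\kk[K/U_K]$ is finitely generated, and its spectrum $E_K$ contains
$K/U_K$ as an open orbit. Evaluation at the base point $v \in K/U_K$
gives an isomorphism $(R \otimes \kk[E_K])^K \simeq R^{U_K}$ for every
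$K$-algebra~$R$. See~\cite[\S\S\,5, 9]{Gr}.

(F4) For a connected group acting on an irreducible variety, the
transcendence degree of the field of invariant rational functions is
the minimal codimension of an orbit~\cite{Ro}.

If $U$ acts on an irreducible affine variety $Z$, then $\kk(Z)^U$ is
the fraction field of $\kk[Z]^U$, because the ideal of denominators of
an invariant contains a nonzero invariant. Hence (F4) gives
\begin{equation} \label{eq_ros}
\dim Z = \trdeg \kk[Z]^U + \max_{z \in Z} \dim Uz.
\end{equation}
In particular, $d$ is the maximal dimension of a $U$-orbit in~$X$. We
also have $\kk(X)^B = \kk(Y)^T$. Therefore $X$ is spherical if and
only if $T$ has an open orbit in $Y$, and in this case
$\dim A_\lambda \le 1$ for all~$\lambda$.

\section{Reformulation of the main theorem} \label{sec_reform}

We first record the elementary properties of the morphisms~$e_I$. They
commute with $T$ and satisfy
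$$
e_I e_J = e_{I \cup J}, \qquad
e_I(y) = \lim_{s \to 0} \tau_I(s)^{-1} y.
$$
The set $Y_I$ is the fixed point set of~$e_I$. It is closed and
irreducible, and it is the zero set of all $A_\lambda$ with
$I \cap \Supp \lambda \ne \varnothing$. Thus
$Y_I = \bigcap_{\alpha \in I} Y_\alpha$, and $Y_\Pi$ is the set of
$T$-fixed points. By means of $e_I$ we identify $\kk[Y_I]$ with the
sum of the $A_\lambda$ with $I \cap \Supp \lambda = \varnothing$.

A nonzero element of $A_\lambda$ is $G_\alpha$-invariant if and only
if $\alpha \notin \Supp \lambda$. Consequently,
\begin{equation} \label{eq_inv}
e_I(\pi(gx)) = e_I(\pi(x)) \quad \text{for all } x \in X,\
\alpha \in I,\ g \in G_\alpha.
\end{equation}
Moreover, $A_0 = \kk[X]^G$, so we may identify $Y_\Pi$ with
$X \quot G$ and $e_\Pi \circ \pi$ with~$\pi_G$.

Consider the following condition on $X$:
\begin{equation} \label{star}
\text{for every $\alpha \in \Pi$, all fibers of $e_\alpha$ have
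dimension at most $1$.} \tag{$*$}
\end{equation}
Since $e_I$ is the composition of the $e_\alpha$ with $\alpha \in I$,
condition \eqref{star} holds if and only if $\delta(y) = 0$ for all
$y \in Y$. Theorem~\ref{thm_main} is contained in the next statement.

\begin{theorem} \label{thm_reform}
Let $X$ be a $G$-variety.

\textup{(a)} The morphism $\pi$ is equidimensional if and only if $X$
satisfies~\eqref{star}.

\textup{(b)} The variety $X$ satisfies \eqref{star} if and only if all
irreducible components of all fibers of $\pi_G$ are almost excellent.
\end{theorem}

Let us deduce Corollary~\ref{cor_main}. Part~(a) is a special case of
Theorem~\ref{thm_main}. For part~(b), let $X$ be almost excellent and
let $r$ be the number of extremal rays of its weight cone. Then
$\dim Y = r$ and $Y_\Pi$ is a single point~$o$. If $Y$ is smooth
at~$o$, then by the graded Nakayama lemma $A$ is generated by $r$
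homogeneous elements. Their weights generate $\Lambda_+(X)$, so there
is exactly one of them on each extremal ray, and $X$ is excellent.
Conversely, if $X$ is excellent, then $\Lambda_+(X)$ has $r$
generators. As $\dim A_\lambda \le 1$, so does the algebra $A$, whence
$Y \simeq \kk^r$.

\section{Two lemmas on $U$-invariants} \label{sec_lemmas}

Both lemmas of this section are consequences of (F1) and~(F3). The
first is well known; we include its short proof.

\begin{lemma} \label{lem_integral}
Let $K$ be a connected reductive group and let $R \to R'$ be an
integral homomorphism of $K$-algebras. Then the homomorphisms
$R^K \to (R')^K$ and $R^{U_K} \to (R')^{U_K}$ are integral.
\end{lemma}

\begin{proof}
Take $b \in (R')^K$ and let $C \subset R'[b^{-1}]$ be the image of
$R[t]$ under $t \mapsto b^{-1}$. Dividing an integral equation for $b$
over $R$ by a power of~$b$, we see that the image of $b$ lies in~$C$.
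By~(F1), in $C$ we have $b^n = \sum_{i \ge 0} a_i b^{-i}$ with
$n \ge 1$ and $a_i \in R^K$. Multiplying by a large power of $b$ gives
an integral equation for $b$ over $R^K$ that holds in~$R'$. The second
assertion follows from the first by~(F3).
\end{proof}

In particular, a finite equivariant morphism of $G$-varieties
$X' \to X$ induces a finite morphism $X' \quot U \to Y$. The latter
commutes with $T$ and with all the~$e_I$.

\begin{lemma} \label{lem_cover}
We have $Y = \bigcup_{I \subset \Pi} e_I(\pi(X))$.
\end{lemma}

\begin{proof}
By (F1) and~(F3) there is a surjective $G$-invariant morphism
$q \colon X \times E_G \to Y$ with $q(x, gv) = \pi(g^{-1}x)$. The
subset $\overline{Tv} \subset E_G$ is $B$-stable. Since $G/B$ is
complete, $G \cdot \overline{Tv}$ is closed and hence equals~$E_G$.
Therefore $Y = q(X \times \overline{Tv})$.

The algebra $\kk[G/U]$ is the direct sum of the $G$-stable subspaces
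$\{f \mid f(gt) = \lambda(t) f(g) \text{ for } g \in G,\ t \in T\}$,
which are nonzero exactly for dominant~$\lambda$. Thus
$\kk[\overline{Tv}] \subset \kk[T]$ is spanned by the dominant
weights; in other words, the fundamental weights identify
$\overline{Tv}$ with the affine space~$\kk^\Pi$. So every point
$w \in \overline{Tv}$ can be written as
$\lim_{s \to 0} \tau_I(s) t v$ with $I \subset \Pi$ and $t \in T$.
Then
$$
q(x,w) = \lim_{s \to 0} \tau_I(s)^{-1} \pi(t^{-1}x) =
e_I(\pi(t^{-1}x)),
$$
which proves the lemma.
\end{proof}

\section{The image of the morphism $\pi_U$} \label{sec_image}

For $\alpha \in \Pi$ put $N_\alpha = \pi^{-1}(Y_\alpha)$. This set is
closed and $B$-stable, so $G_\alpha N_\alpha = P_\alpha N_\alpha$ is
closed as well. By~\eqref{eq_inv},
\begin{equation} \label{eq_move}
\pi(gx) = e_\alpha(\pi(x)) \quad \text{whenever }
g \in G_\alpha \text{ and } gx \in N_\alpha.
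\end{equation}
The following lemma is the key step of the paper.

\begin{lemma} \label{lem_key}
Suppose that $x \in X \setminus G_\alpha N_\alpha$. Then
$e_\alpha(\pi(x)) \notin \pi(X)$ and
$\dim Y \ge \dim Y_\alpha + 2$.
\end{lemma}

\begin{proof}
Let $R \subset \kk[X]$ be the subalgebra generated by all
$G_\alpha$-translates of~$A$. It is finitely generated, since $A$ is
finitely generated and the action is locally finite. The unipotent
radical of $P_\alpha$ lies in $U$ and is normalized by $G_\alpha$, so
it acts trivially on~$R$. Together with $U_\alpha$ it generates~$U$.
Hence
$$
R^{U_\alpha} = A, \qquad R^{G_\alpha} = \kk[Y_\alpha].
$$
Put $W = \Spec R$. Then $\pi$ factors through a $G_\alpha$-equivariant
morphism $\rho \colon X \to W$, and the composition of $\rho$ with
$W \to W \quot G_\alpha = Y_\alpha$ is $e_\alpha \circ \pi$.

We claim that $w = \rho(x)$ is stable for~$G_\alpha$. Suppose not.
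Every nontrivial one-parameter subgroup of $G_\alpha$ is conjugate to
a positive multiple of~$\alpha^\vee$. So by (F2) there is
$g \in G_\alpha$ such that $\lim_{s \to 0} \alpha^\vee(s) g w$ exists.
For $f \in A_\lambda$ we have
$$
f(\alpha^\vee(s) g w) =
s^{-\langle \lambda, \alpha^\vee \rangle} f(gx).
$$
Thus $f(gx) = 0$ whenever $\alpha \in \Supp \lambda$. This means that
$gx \in N_\alpha$, contrary to the hypothesis.

Now suppose that $e_\alpha(\pi(x)) = \pi(x')$ for some $x' \in X$.
Then $\rho(x')$ and $w$ have the same image in $W \quot G_\alpha$. As
$w$ is stable, $\rho(x') = gw = \rho(gx)$ for some $g \in G_\alpha$.
Hence $\pi(gx) = \pi(x') \in Y_\alpha$, which is again a
contradiction.

Finally, $W$ contains a three-dimensional $G_\alpha$-orbit, so
$\dim W \ge \dim Y_\alpha + 3$ by~(F4). Formula~\eqref{eq_ros},
applied to $U_\alpha$ and $W$, gives $\dim W \le \dim Y + 1$. The
required inequality follows.
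\end{proof}

\begin{proposition} \label{prop_surj}
The following conditions are equivalent:

\textup{(1)} $\pi$ is surjective;

\textup{(2)} $\pi(X) \cap Y_\alpha$ is dense in $Y_\alpha$ for every
$\alpha \in \Pi$;

\textup{(3)} $X = G_\alpha N_\alpha$ for every $\alpha \in \Pi$.

They are fulfilled if $X$ satisfies~\eqref{star}.
\end{proposition}

\begin{proof}
Clearly (1) implies~(2). Assume~(2). The constructible set
$\pi(X) \cap Y_\alpha$ contains a nonempty open subset of~$Y_\alpha$.
The preimage of this subset under $e_\alpha \circ \pi$ is nonempty and
open in~$X$, and by Lemma~\ref{lem_key} it lies in the closed set
$G_\alpha N_\alpha$. This gives~(3). If (3) holds, then
by~\eqref{eq_move} the set $\pi(X)$ is stable under every $e_\alpha$,
hence under every~$e_I$. Now Lemma~\ref{lem_cover} yields~(1).

Condition \eqref{star} implies $\dim Y \le \dim Y_\alpha + 1$ for
all~$\alpha$, so it implies (3) by Lemma~\ref{lem_key}.
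\end{proof}

The next corollary is not needed for Theorem~\ref{thm_main}. The idea
of applying Chevalley's openness theorem to $\pi_U$ is due to Vinberg
and Gindikin (see~\cite[\S\,1.3]{Pan3}).

\begin{corollary} \label{cor_open}
Suppose that for some $y \in Y_\Pi$ the fiber $\pi^{-1}(y)$ is
nonempty and has dimension~$d$. Then $\pi$ is surjective.
\end{corollary}

\begin{proof}
Let $\widetilde X$ be the normalization of~$X$. The morphism
$\widetilde X \quot U \to Y$ is finite and dominant, hence surjective.
The finitely many points over $y$ are $T$-fixed. The fibers of
$\widetilde X \to \widetilde X \quot U$ over them have dimension at
most~$d$, and at least one is nonempty. So $\widetilde X$ satisfies
the hypothesis, and it suffices to prove the assertion
for~$\widetilde X$. Thus we may assume that $X$, and therefore $Y$, is
normal.

By semicontinuity, $\pi^{-1}(y)$ has an open neighborhood on which all
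nonempty fibers of $\pi$ have pure dimension~$d$. Since $Y$ is normal,
$\pi$ is open on this neighborhood by Chevalley's
theorem~\cite[14.4.4]{EGA}. Hence $\pi(X)$ contains a neighborhood
of~$y$. Each $Y_\alpha$ is irreducible and contains~$y$, so
condition~(2) of Proposition~\ref{prop_surj} holds.
\end{proof}

\section{The dimensions of the fibers of $\pi_U$} \label{sec_fibers}

In this section we prove Theorems~\ref{thm_fibers}
and~\ref{thm_reform}(a). For the upper bound we enlarge a $B$-stable
subvariety by minimal parabolic subgroups, as is customary in the
study of $B$-orbits (see, for example,~\cite{Kn2}), until the
following lemma applies.

\begin{lemma} \label{lem_parabolic}
Let $J \subset \Pi$ and $f \in A_\mu$, where
$\Supp \mu = \Pi \setminus J$. Let $Z \subset X$ be an irreducible
closed $P_J$-stable subset with $Z_f \ne \varnothing$. Then
$\dim Z \le d + \dim \overline{\pi(Z)}$.
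\end{lemma}

\begin{proof}
Let $Q$ be the unipotent radical of $P = P_J$, let $L$ be the Levi
subgroup of $P$ containing $T$, and let $V \subset \kk[X]$ be the span
of~$Gf$. The stabilizer of the line $\kk f$ is~$P$. The morphism
$G/Q \to \mathbb P(V)$, $gQ \mapsto [gf]$, is affine, being the
composition of the affine morphism $G/Q \to G/P$ and a finite one. The
set
$$
\{([h], x) \in \mathbb P(V) \times X \mid h(x) \ne 0\}
$$
is affine, since it is the nonvanishing locus of a section of
$\mathcal O(1)$ on a projective space over the affine variety~$X$.
Hence its preimage
$$
\{(gQ, x) \in G/Q \times X \mid g^{-1}x \in X_f\} \simeq
G \times_Q X_f
$$
is affine too. It contains $G \times_Q Z_f$ as a closed $G$-stable
subvariety. The algebras of $G$-invariants of these two varieties are
$\kk[X_f]^Q$ and $\kk[Z_f]^Q$. By Lemma~\ref{lem_integral}, the
restriction $\kk[X_f]^Q \to \kk[Z_f]^Q$ is integral.

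This restriction is a homomorphism of $L$-algebras. Applying
Lemma~\ref{lem_integral} to $L$ and $U \cap L$, we find that
$A[f^{-1}] = \kk[X_f]^U \to \kk[Z_f]^U$ is integral. Thus
$\trdeg \kk[Z_f]^U = \dim \overline{\pi(Z)}$. All $U$-orbits in $X$
have dimension at most~$d$, so it remains to apply \eqref{eq_ros}
to~$Z_f$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm_fibers}}]
\textit{The upper bound.} Let $y \in \pi(X)$ and
$J = \{\alpha \in \Pi \mid y \in Y_\alpha\}$. For each
$\alpha \notin J$ there is a homogeneous element of $A$ that does not
vanish at $y$ and whose weight has $\alpha$ in its support. This
support is disjoint from~$J$. The product of these elements is a
function $f \in A_\mu$ with $f(y) \ne 0$ and
$\Supp \mu = \Pi \setminus J$.

Let $F$ be an irreducible component of $\pi^{-1}(y)$. It is
$U$-stable, so $Z_0 = \overline{TF}$ is irreducible and $B$-stable.
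The fibers of $\pi \colon Z_0 \to \overline{Ty}$ over $Ty$ contain
translates of~$F$, whence $\dim Z_0 \ge \dim F + \dim Ty$.

Suppose that $Z_i$ has been constructed and is not $P_J$-stable.
Choose $\alpha_{i+1} \in J$ such that $Z_i$ is not
$G_{\alpha_{i+1}}$-stable and put $Z_{i+1} = G_{\alpha_{i+1}} Z_i$.
This is the image of the proper morphism
$P_{\alpha_{i+1}} \times_B Z_i \to X$. So it is closed, irreducible,
$B$-stable, and of dimension $\dim Z_i + 1$. After some number
$m \ge 0$ of steps we reach a $P_J$-stable set~$Z_m$. Put
$I = \{\alpha_1, \ldots, \alpha_m\} \subset J$; then $|I| \le m$ and
$y \in Y_I$.

By~\eqref{eq_inv} we have $e_I(\pi(Z_m)) = e_I(\pi(Z_0))$, and this
set lies between $Ty$ and~$\overline{Ty}$. The fibers of $e_I$ over
the points of $Ty$ are isomorphic to each other. Therefore
$\dim \overline{\pi(Z_m)} \le \dim Ty + \dim e_I^{-1}(y)$. Since $f$
does not vanish on $F \subset Z_m$, Lemma~\ref{lem_parabolic} gives
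$$
\dim F + \dim Ty + m \le \dim Z_m \le
d + \dim Ty + \dim e_I^{-1}(y).
$$
Hence $\dim F \le d + \dim e_I^{-1}(y) - |I| \le d + \delta(y)$.

\textit{The lower bound.} Assume that $\pi$ is surjective. Let
$M \subset Y$ be closed and let $\alpha \in \Pi$.
Proposition~\ref{prop_surj}, together with \eqref{eq_inv}
and~\eqref{eq_move}, shows that
$$
\pi^{-1}(e_\alpha^{-1}(M)) = G_\alpha \cdot \pi^{-1}(M \cap Y_\alpha).
$$
The torus $\alpha^\vee(\kk^\times)$ acts trivially on~$Y_\alpha$. So
$\pi^{-1}(M \cap Y_\alpha)$ is stable under $B \cap G_\alpha$, which
has codimension $1$ in~$G_\alpha$. It follows that
$$
\dim \pi^{-1}(e_\alpha^{-1}(M)) \le \dim \pi^{-1}(M) + 1.
$$
Now let $y \in Y_I$. Applying this inequality once for each
$\alpha \in I$, we obtain
$$
\dim \pi^{-1}(e_I^{-1}(y)) \le \dim \pi^{-1}(y) + |I|.
$$
All fibers of $\pi$ are nonempty and have dimension at least~$d$, so
the left-hand side is at least $d + \dim e_I^{-1}(y)$. Taking the
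maximum over $I$ gives $\dim \pi^{-1}(y) \ge d + \delta(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm_reform}(a)}]
Each of the two conditions implies that $\pi$ is surjective: the first
by definition, the second by Proposition~\ref{prop_surj}. For
surjective $\pi$, Theorem~\ref{thm_fibers} shows that
equidimensionality is equivalent to the vanishing of $\delta$ on~$Y$,
that is, to~\eqref{star}.
\end{proof}

\begin{remark}
Without surjectivity the inequality in Theorem~\ref{thm_fibers} can be
strict. Let $\kk = \mathbb C$ and let $G = \SL_3 \times \SL_2$ act on
$X = \SL_3$ by left and right multiplication, where $\SL_2$ is the
upper left block. For upper unitriangular $U$, the algebra $A$ is
freely generated by the entries $x_{31}$, $x_{33}$ and the minors
$x_{21}x_{32} - x_{22}x_{31}$, $x_{21}x_{33} - x_{23}x_{31}$. Thus
$d = 4$. Taking for $I$ the simple roots of $\SL_3$, we get
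$\delta(0) \ge 4 - 2 = 2$. But $\pi^{-1}(0)$ is given by
$x_{21} = x_{31} = x_{33} = 0$ and has dimension~$5$.
\end{remark}

\section{Reduction of the proof of Theorem~\ref{thm_reform}(b)\\
to varieties without nonconstant invariants} \label{sec_reduction}

Let $X'$ be an irreducible component of a fiber of~$\pi_G$. Since $G$
is connected, $X'$ is a $G$-variety. By Lemma~\ref{lem_integral} the
domain $\kk[X']^G$ is integral over~$\kk$, so $\kk[X']^G = \kk$. The
next proposition therefore reduces Theorem~\ref{thm_reform}(b) to
varieties without nonconstant invariants.

\begin{proposition} \label{prop_reduction}
\textup{(a)} If $X$ satisfies \eqref{star}, then so does every
irreducible closed $G$-stable subvariety $X' \subset X$.

\textup{(b)} If all irreducible components of all fibers of $\pi_G$
satisfy \eqref{star}, then so does~$X$.
\end{proposition}

\begin{proof}
(a) The finite morphism $X' \quot U \to Y$ takes each fiber of
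$e_\alpha$ into a fiber of~$e_\alpha$.

(b) Let $y \in Y_\alpha$ and $z = e_\Pi(y)$. Let $X_1, \ldots, X_n$ be
the irreducible components of $\pi_G^{-1}(z)$ and let
$j_i \colon X_i \quot U \to Y$ be the corresponding finite morphisms.
Take $y' \in e_\alpha^{-1}(y)$. By Lemma~\ref{lem_cover} we can write
$y' = e_I(\pi(x))$. Then $\pi_G(x) = e_\Pi(y') = z$, so $x \in X_i$
for some~$i$. Consequently $y' = j_i(w)$ for some $w \in X_i \quot U$,
and $e_\alpha(w)$ belongs to the finite set $j_i^{-1}(y)$. Thus
$e_\alpha^{-1}(y)$ is covered by the images of finitely many fibers of
the morphisms $e_\alpha$ of the varieties $X_i \quot U$. Hence its
dimension is at most~$1$.
\end{proof}

\section{The case of varieties without nonconstant invariants}
\label{sec_noinv}

Throughout this section $\kk[X]^G = \kk$, so that $Y_\Pi$ consists of
one point~$o$. The following proposition completes the proof of
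Theorem~\ref{thm_reform}, and with it that of
Theorem~\ref{thm_main}.

\begin{proposition} \label{prop_cone}
The following conditions are equivalent:

\textup{(1)} $X$ satisfies~\eqref{star};

\textup{(2)} $\dim e_I^{-1}(o) \le |I|$ for every $I \subset \Pi$;

\textup{(3)} $X$ is almost excellent.
\end{proposition}

\begin{proof}
We saw in~\S\,\ref{sec_reform} that (1) implies~(2).

Assume~(2). The weight cone $C$ of $X$ is polyhedral and contains no
lines. Fix $\alpha \in \Pi$. We first show that $C$ has no
two-dimensional face $\sigma$ such that $\alpha^\vee$ is positive on
$\sigma \setminus \{0\}$. Indeed, for such a face the ideal
$\bigoplus_{\lambda \notin \sigma} A_\lambda$ defines a closed
subvariety of $Y$ with coordinate algebra
$\bigoplus_{\lambda \in \sigma} A_\lambda$. Its dimension is at
least~$2$, because nonzero homogeneous elements with linearly
independent weights are algebraically independent. Every $A_\lambda$
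with $\lambda \ne 0$ and $\alpha \notin \Supp \lambda$ vanishes on
this subvariety. So it lies in $e_\alpha^{-1}(o)$, contradicting~(2).

Next we show that $\alpha^\vee$ is positive on at most one extremal
ray of~$C$. Write $C$ as the cone over a polytope, and suppose that
two distinct vertices $p$, $p'$ satisfy
$\langle p', \alpha^\vee \rangle \ge
\langle p, \alpha^\vee \rangle > 0$. The nonzero vector $p' - p$ is a
nonnegative combination of the directions of the edges issuing
from~$p$. Hence $\alpha^\vee$ does not decrease along one of these
edges. This edge spans a two-dimensional face of the kind just
excluded.

Thus generators $\lambda_1, \ldots, \lambda_r$ of the extremal rays of
$C$ have pairwise disjoint supports. Choose
$\alpha_i \in \Supp \lambda_i$ and put
$I = \{\alpha_1, \ldots, \alpha_r\}$. The support of each nonzero
element of $\Lambda_+(X)$ meets~$I$. Hence $e_I^{-1}(o) = Y$, and (2)
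gives $\dim Y \le r$. On the other hand, the dimension of a general
$T$-orbit in $Y$ is $\dim C = r$. So $T$ has an open orbit in~$Y$, and
$X$ is spherical. This proves~(3).

Assume~(3). Choose generators
$\lambda_1, \ldots, \lambda_r \in \Lambda_+(X)$ of the weight cone
with pairwise disjoint supports, and nonzero functions
$f_i \in A_{\lambda_i}$. Since $\dim A_\lambda \le 1$ for
all~$\lambda$, every homogeneous element of $A$ has a power
proportional to a monomial in the~$f_i$. So the morphism
$(f_1, \ldots, f_r) \colon Y \to \kk^r$ is finite. The function $f_i$
is constant on the fibers of $e_\alpha$ unless
$\alpha \in \Supp \lambda_i$, which happens for at most one~$i$. Hence
each fiber of $e_\alpha$ is mapped finitely into a line, and (1)
follows.
\end{proof}

We conclude this section with two complements to
Corollary~\ref{cor_main}.

\begin{corollary}
Suppose that $\kk[X]^G = \kk$.

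\textup{(a)} The variety $X$ is almost excellent if and only if the
single fiber $\pi^{-1}(o)$ is nonempty and has dimension~$d$.

\textup{(b)} If $\pi$ is faithfully flat, then $X$ is excellent. The
converse holds if $X$ is Cohen--Macaulay or
$\operatorname{char} \kk = 0$.
\end{corollary}

\begin{proof}
(a) If $\pi^{-1}(o)$ is nonempty of dimension $d$, then $\pi$ is
surjective by Corollary~\ref{cor_open}. So $\delta(o) = 0$ by
Theorem~\ref{thm_fibers}, which is condition~(2) of
Proposition~\ref{prop_cone}. The converse follows from
Corollary~\ref{cor_main}(a).

(b) A faithfully flat $\pi$ is equidimensional, so $X$ is almost
excellent. By Proposition~\ref{prop_surj} and~\eqref{eq_move}, the
image under $\pi$ of any $G$-orbit is stable under all the $e_\alpha$
and hence contains~$o$. In particular, $\pi^{-1}(o)$ contains a smooth
point of~$X$. Regularity descends along flat local homomorphisms
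\cite[Theorem~23.7]{Mat}, so $Y$ is smooth at~$o$. As shown at the end
of~\S\,\ref{sec_reform}, $X$ is then excellent.

Conversely, if $X$ is excellent, then $\pi$ is an equidimensional
morphism onto an affine space. It is flat if $X$ is Cohen--Macaulay
\cite[Theorem~23.1]{Mat}. In characteristic zero this is automatic,
because $X$ has rational singularities whenever $X \quot U$
does~\cite{Pop}.
\end{proof}

\section{The case of a nonsurjective morphism $\pi_U$}
\label{sec_weak}

In this section we prove Theorem~\ref{thm_weak}. Given a decomposition
$G = G_1 \times G_2$, we put $U_i = U \cap G_i$ and denote by $\pi_2$
the quotient morphism $X \to X \quot U_2$.

\begin{lemma} \label{lem_split}
Suppose that $G_1$ acts on $X \quot G_2$ with finite stabilizers. Then
for every $x \in X$
$$
\dim \pi^{-1}(\pi(x)) = \dim U_1 + \dim \pi_2^{-1}(\pi_2(x)).
$$
\end{lemma}

\begin{proof}
The $G_1$-varieties $Z = X \quot U_2$ and $Z \times E_{G_1}$ map
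equivariantly to $X \quot G_2$, so all their stabilizers are finite.
Hence all orbits in $Z \times E_{G_1}$ are closed, and they are
separated by invariants. By~(F3), two points $z, z' \in Z$ have the
same image in $Z \quot U_1 = Y$ if and only if $(z,v)$ and $(z',v)$
lie in one $G_1$-orbit, that is, $z' \in U_1 z$. Therefore
$\pi^{-1}(\pi(x)) = \pi_2^{-1}(U_1 \pi_2(x))$. The orbit
$U_1 \pi_2(x)$ has dimension $\dim U_1$ and $\pi_2$ is
$U_1$-equivariant, so the formula follows.
\end{proof}

For a closed orbit $O = Gx \subset X$, let $G(O)$ be the product of
those simple factors of $G$ to which $G_x^0$ has a nontrivial
projection. The next lemma and its proof are essentially
\cite[Proposition~1]{Avd2}; we repeat the argument to cover positive
characteristic.

\begin{lemma} \label{lem_null}
If $O$ is a closed orbit with $G(O) = G$, then $\pi(O)$ meets~$Y_\Pi$.
\end{lemma}

\begin{proof}
Let $x \in O$. As $O$ is affine, $G_x^0$ is reductive~\cite{Ri}. So a
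maximal torus of $G_x^0$ projects nontrivially to each simple factor
of~$G$, and the same holds for a general one-parameter subgroup $\tau$
of this torus. Moving $x$ within $O$, we may assume that $\tau$ is a
dominant one-parameter subgroup of~$T$. The inverse of the Cartan
matrix of a simple group has positive entries, so
$\langle \lambda, \tau \rangle > 0$ for every dominant
$\lambda \ne 0$. Since $\tau$ fixes~$x$, every $A_\lambda$ with
$\lambda \ne 0$ vanishes at~$x$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm_weak}}]
Conditions (1) and (2) are sufficient by Lemma~\ref{lem_split}.
Conversely, assume that all nonempty fibers of $\pi$ have the same
dimension.

Take a closed orbit $O = Gx$ and write $G = G_1 \times G_2$ with
$G_2 = G(O)$. The $G_2$-orbits in $O$ are permuted transitively
by~$G_1$, so they are all closed. Hence the stabilizer in $G_1$ of the
image $\bar x \in X \quot G_2$ of $x$ is the projection of $G_x$
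to~$G_1$, which is finite. The orbit $G_1 \bar x$ is the image of $O$
and is therefore closed. The points of $X \quot G_2$ with infinite
stabilizer form a closed $G_1$-stable set disjoint from this orbit.
By~(F1) there is $h \in \kk[X]^G$ such that $h(x) \ne 0$ and $X_h$
satisfies~(1).

The set $X_h$ is a union of fibers of~$\pi$. By
Lemma~\ref{lem_split}, all nonempty fibers of
$\pi_2 \colon X_h \to X_h \quot U_2$ have the same dimension. The
stabilizer of $x$ in $G_2$ contains~$G_x^0$, so Lemma~\ref{lem_null}
applies to the group $G_2$ and its closed orbit~$G_2x$. By
Corollary~\ref{cor_open}, $\pi_2 \colon X_h \to X_h \quot U_2$ is
surjective. Thus $X_h$ satisfies (2) as well.

Let $O' = Gx'$ be any closed orbit contained in~$X_h$. By~(1) the
projection of $G_{x'}$ to $G_1$ is finite, so $G(O') \subset G_2$. The
closed $G_2$-orbit $G_2 x'$ is spherical by~(2),
Theorem~\ref{thm_reform}(a), and
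Propositions~\ref{prop_reduction}(a) and~\ref{prop_cone}. So for every
simple factor $K$ of $G_2$, the projection to $K$ of the stabilizer of
$x'$ has an open orbit in the flag variety of~$K$ and is therefore
infinite. Hence $G(O') = G(O)$.

We have attached to each closed orbit $O$ an open set $X_h$ that
contains $O$ and is a union of fibers of~$\pi_G$. Any two of these
sets intersect, so they contain a common closed orbit. By the previous
paragraph, $G(O)$ does not depend on~$O$. The sets $X_h$ cover $X$,
and conditions (1) and (2) are local over $X \quot G$. Hence they hold
for~$X$.

Finally, if $X$ is spherical, then $B \cap G_1$ has an open orbit in
$X \quot G_2$. Together with (1) this gives
$\dim G_1 \le \dim X \quot G_2 \le \dim (B \cap G_1)$, so $G_1$ is
trivial.
\end{proof}

\end{document}
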